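\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\ea}{{}_{\fa}e}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\Gal}{Gal}
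\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\res}{res}

\begin{document}

\title[Tamagawa numbers of CM forms]{On the Tamagawa number conjecture for modular forms with complex multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a newform of weight $k\ge 2$ with complex multiplication. We show, for every prime number $p$, that Kato's zeta element of $f$, normalized by the Betti cohomology of the modular curve, is up to sign the class defined by the elliptic units. Combined with the main conjecture for imaginary quadratic fields, this gives the Tamagawa number formula at all primes for the non-zero critical values $L(f,r)$ with $r\ne (k-1)/2$. The formula is obtained for the motive of $f$ and for the motive of its Hecke character.
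\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Motives with complex multiplication have served as a test for the Tamagawa number conjecture ever since it was formulated by Bloch and Kato \cite{BK}. The conjecture is an exact formula, so it is not proved for a motive until every prime has been dealt with. For modular forms of weight two with complex multiplication and non-vanishing $L$-value this was achieved by Burungale and Flach \cite{BuF}, who completed the work of Rubin \cite{Ru}.

In higher weight the results known to us (\cite{Har}, \cite{Gu}, \cite{Han}, \cite{Ts}, and \cite{Ca} for central zeros) leave out some primes. They also concern the motive $M(\psi)$ of the Hecke character, which lies in a power of an elliptic curve. The newform $f$ has a motive $M(f)$ of its own, which lies in a Kuga--Sato variety \cite{Sc}. For $k\ge 3$ no algebraic correspondence between the two is known in general. Their complex periods agree (see \cite{Sch}), but the Tamagawa number conjecture also depends on the $p$-adic periods.

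This paper contains two theorems.

The first (see \ref{comparison}) identifies Kato's zeta element of $f$ with the class of the elliptic units, up to sign and for all $p$. Kato \cite[15.11, 15.16]{Ka} relates the two classes through a pair of isomorphisms from $M(\psi)$ to $M(f)$, one on the Betti and one on the $p$-adic realization. These are constructed separately, so his relation leaves two $p$-adic constants undetermined. We show that the constants are $\pm1$.

The second (see \ref{main}) is the Tamagawa number conjecture at all primes for the non-zero critical values $L(f,r)$, for $M(f)$ and for $M(\psi)$. There is no condition on the weight, the level, the reduction at $p$ or the residual representation. For odd $k$ we omit the point $r=(k-1)/2$, where an Euler factor may vanish; its image under the functional equation is covered. We read the conjecture with Selmer groups in place of motivic cohomology and prove nothing about Chow groups.

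The integral input is the main conjecture for imaginary quadratic fields, which Johnson-Leung and Kings \cite{JK} established for all $p$. We descend from it as in \cite{BuF}; a descent up to powers of $p$ in all weights is carried out in \cite{BuT}. For $M(\psi)$ alone the second theorem could be assembled from these sources and \cite[15.16]{Ka}. It is the motive of the modular form which needs a new argument.

In weight two the first theorem follows from Kato's reciprocity laws and the isogeny theorem of Faltings. We pass to higher weight by $p$-adic approximation. That Kato's elements vary in families together with the modular symbol $\{0,\infty\}$ is an idea of Fukaya and Kato \cite{FK} for Hida families, and of Nakamura \cite{Na} and Colmez and Wang \cite{CW} for universal deformations, where conditions on the residual representation appear. Zeta elements along ordinary CM families are studied in \cite{BSTW}.

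Specialists may note that we never construct a zeta morphism over a deformation ring. We write the desired identity as the vanishing of certain elements in one quotient of completed homology, and show that the CM classes of weight $k$ factor through this quotient. This is why no residual hypothesis is needed. If $p$ splits in the CM field, the last step is Hida theory. Otherwise it rests on theorems of Pan \cite{Pa} and Pa\v{s}k\=unas and Tung \cite{PT}.

The first section fixes the notation and the second recalls the conjecture. The third reviews the two Euler systems, and the fourth collects the facts on completed homology. The theorems are stated in the fifth section and proved in the two remaining ones.

\section{Preliminaries}

\subsection{General notations}

Let $K\subset\bar\Q\subset\C$ be an imaginary quadratic field and $\iota$ the complex conjugation. We put $x^\pm=\frac12(1\pm\iota)x$. We fix a prime $p$ and an embedding $\bar\Q\to\bar\Q_p$, and write $\lambda$ for the place which it induces on any number field. By $E\subset\bar\Q_p$ we denote a finite extension of $\Q_p$, enlarged whenever necessary, and by $\cO$ its ring of integers. The cyclotomic character is $\kappa$, and $(e^{2\pi i/p^n})_n$ is our basis of $\Z_p(1)$.

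We say that a Hecke character $\psi$ of $K$ has \emph{weight} $k$ if $\psi((a))=a^{k-1}$ for $a\equiv1$ modulo its conductor. We fix such a $\psi$ with $k\ge2$ and a number field $L\supset K$ containing its values. Let $f=f_\psi=\sum a_nq^n$ be the associated newform, $N$ its level and $f^*=\sum\bar a_nq^n$. Let $\Sigma$ be the set of primes dividing $Np$. A subscript $\Sigma$ on an $L$-function means that the Euler factors at $\Sigma$ are removed.

We use the Galois groups
$$
\cG=\Gal(K(Np^\infty)/K),\quad \cZ=\Gal(\Q(\mu_{Np^\infty})/\Q),\quad G_\infty=\Gal(\Q(\mu_{p^\infty})/\Q),
$$
where $K(Np^\infty)$ is the union of the ray class fields of modulus $Np^n$. It contains $\mu_{Np^\infty}$. Let $\cN\subset G_K$ be the kernel of $G_K\to\cG$, and put $\Lambda_\infty=\cO[[G_\infty]]$. Let $\Gamma\simeq\Z_p^2$ be the Galois group of the $\Z_p^2$-extension of $K$, with cyclotomic and anticyclotomic quotients $\Gamma^+$ and $\Gamma^-$. A continuous character $G_K\to\cO^*$ is the product of a character of finite order and a character of $\Gamma$.

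Suppose that $G_K$ acts on a module $P$ through $\cG$. Then $\cN$ acts trivially on $P(1)$, and we have a map
$$
\res:H^1(\cO_K[1/\Sigma],P(1))\to\Hom(\cN,P(1)).
$$
If $P=E(\vartheta)$ with $\vartheta\kappa\neq1$, then $\res$ is injective, because $H^1(\cG,E(\vartheta\kappa))=0$.

\subsection{The motives $M(f)$ and $M(\psi)$}\label{motives}

Both motives are defined over $\Q$ and have rank two over $L$. For each of them we use the following data: the Betti realization $V_B$ with its involution $\iota$; the $L$-line $S=\Fil^1$ of the de Rham realization; the period map $\per:S\to V_B\otimes_L\C$; the Galois representation $V=V_B\otimes_LE$; and the comparison isomorphism $S\otimes_LE\simeq\Fil^1D_{\dR}(V)$.

For $M(f)$ these are the quotients of the cohomology of $Y_1(N)$ defined in \cite[6.3, 8.3]{Ka}.

For $\psi$, Kato \cite[15.8]{Ka} defines $L$-lines $W_B(\psi)$ and $S(\psi)$ and a period map $S(\psi)\to W_B(\psi)\otimes_L\C$ from the $(k-1)$-st tensor power of the first cohomology of a CM elliptic curve. The group $G_K$ acts on $W(\psi)=W_B(\psi)\otimes_LE$ by a character $\theta_\psi$. We abbreviate $\theta=\theta_\psi$; it factors through $\cG$. The motive $M(\psi)$ is the restriction of scalars to $\Q$, so that $V_B(\psi)=W_B(\psi)\oplus\iota W_B(\psi)$ and $V(\psi)=\Ind_K^\Q\theta$.

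\begin{proposition}[{\cite[15.11]{Ka}}]\label{twoisos}
Fix an isomorphism $s:S(\psi)\simeq S(f)$. There is a unique $\iota$-equivariant isomorphism $\beta_B:V_B(\psi)\simeq V_B(f)$ with $\beta_B\circ\per=\per\circ s$. There is a unique $G_\Q$-equivariant isomorphism $\beta_\lambda:V(\psi)\simeq V(f)$ which induces $s$ on $\Fil^1D_{\dR}$.
\end{proposition}

For either motive let $W\subset V$ be the line on which $G_K$ acts by $\theta$, and $\pr_W$ the projection of $V=W\oplus\iota W$ onto it. For a character $\eta$ of $G_\infty$, restriction to $K$ followed by $\pr_W$ gives Shapiro's isomorphism
$$
H^1(\Z[1/\Sigma],V(\eta)(1))\simeq H^1(\cO_K[1/\Sigma],W(\eta)(1)),
$$
which we treat as an identification. Note that $\theta\eta\kappa\ne1$, since $V$ is irreducible.

\section{The Tamagawa number conjecture for $M(f)$ and $M(\psi)$}

\subsection{Review of the conjecture}

Let $M$ be one of the two motives and $1\le r\le k-1$. Put $X=M^\vee(1+r-k)$. Then $X$ is critical, $X^\vee(1)=M(k-r)$ and $L(X,0)=L(f^*,r)$. We assume
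\begin{equation}\label{nonzero}
L_\Sigma(f^*,r)\neq0.
\end{equation}
As $|\psi(\mathfrak l)|=N\mathfrak l^{(k-1)/2}$, this is equivalent to $L(f^*,r)\ne0$ when $2r\neq k-1$.

The tangent space $t_X$ is dual to $S$. Let $\xi$ be a basis of $X_B^+$. Deligne's conjecture, which is known for both motives (see \cite{Sch}), shows that the period map sends $\xi$ to $L_\Sigma(f^*,r)\,t$ for a basis $t$ of $t_X$.

Let $X_\lambda$ be the $\lambda$-adic realization, with coefficients in $E$. If the two Selmer groups in a) below vanish, then by \eqref{nonzero} the only cohomology groups of $R\Gamma_c(\Z[1/\Sigma],X_\lambda)$ are
$$
H^1_c=X_B^+\otimes_LE\qquad\text{and}\qquad H^2_c=H^1_f(\Q_p,X_\lambda)\simeq t_X\otimes_LE,
$$
the last isomorphism being given by the exponential map.

\begin{conjecture}[\cite{BK}, \cite{FPR}, \cite{BF}]\label{tnc}\
\begin{itemize}
\item[a)] $H^1_f(\Q,X_\lambda)=0$ and $H^1_f(\Q,X_\lambda^\vee(1))=0$.
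\item[b)] For a Galois stable lattice $U\subset X_\lambda$, the element $\xi^{-1}\otimes t$ is a basis of $\Det_\cO R\Gamma_c(\Z[1/\Sigma],U)$.
\end{itemize}
\end{conjecture}

Part b) depends neither on $U$ (\cite[Lemma 5]{BF}) nor on $E$. The Euler factors at $\Sigma$, which are often put into the comparison of determinants, are here put into the $L$-value.

\subsection{A reformulation}

Put $\eta_r=\kappa^{k-1-r}$ and $\pm=(-1)^{k-1-r}$. For $\gamma\in V_B$ define $\omega_\gamma\in S$ by
\begin{equation}\label{omega}
\per(\omega_\gamma)^\pm=(2\pi i)^{k-1-r}L_\Sigma(f^*,r)\,\gamma^\pm,
\end{equation}
and extend $\gamma\mapsto\omega_\gamma$ to an $E$-linear map $V\to S\otimes_LE$. Let $w$ be a basis of $W$ and $T=\cO w(\eta_r)(1)$. As $w^\pm\neq0$, we have $\omega_w\ne0$.

\begin{lemma}\label{reformulation}
Suppose that $H^1(\cO_K[1/\Sigma],T)$ has rank one and $H^2(\cO_K[1/\Sigma],T)$ is finite, so that $\Det^{-1}_\cO R\Gamma(\cO_K[1/\Sigma],T)$ is a lattice in $H^1(\cO_K[1/\Sigma],T)\otimes E$. If this lattice has a basis $y$ with $\exp^*(y)=\omega_w$, then conjecture \ref{tnc} holds.
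\end{lemma}

\begin{proof}
The map $\exp^*$ is injective on the line $H^1(\Z[1/\Sigma],X^\vee_\lambda(1))$, so the second Selmer group vanishes. By Poitou--Tate duality the dimensions of the two Selmer groups differ by $\dim t_X-\dim X_B^+=0$. This gives a).

For b) take $U=\Ind_K^\Q T^\vee(1)$. As $K$ has no real place, Shapiro's lemma and Artin--Verdier duality give for every $p$ an exact triangle
$$
R\Gamma_c(\Z[1/\Sigma],U)\to R\Hom_\cO(R\Gamma(\cO_K[1/\Sigma],T),\cO)[-3]\to U^{\iota=1}[0].
$$
The element $\xi^{-1}\otimes t$ does not change if $\xi$ and $t$ are multiplied by the same element of $E^*$. So we may take for $\xi$ the basis of $U^{\iota=1}$ which pairs to $1$ with $w$. Then $t$ is dual to $\omega_w$ by \eqref{omega}. Since $\exp$ and $\exp^*$ are adjoint, $t\in H^2_c$ is dual to $y$, up to sign. Now b) follows from the triangle.
\end{proof}

\section{Review of the two Euler systems}

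\subsection{Elliptic units}

For an ideal $\fa$ prime to $6Np$, the elliptic units ${}_\fa z_{Np^n}$ of \cite[15.5]{Ka} are norm compatible and define a class in $H^1(\cO_K[1/\Sigma],\Z_p[[\cG]](1))$. Let $G_K$ act on a compact $\Z_p$-module $P$ through $\cG$, and let $m\in P$. The map $\Z_p[[\cG]]\to P$ with $1\mapsto m$ sends this class to an element
$$
\ea(m)\in H^1(\cO_K[1/\Sigma],P(1)),
$$
which is functorial in $(P,m)$. We use the same notation after inverting $p$. Let $n_\fa$ be the endomorphism $N\fa-\sigma_\fa^{-1}$ of $P$, where $\sigma_\fa\in\cG$ is the Artin symbol. Whenever $n_\fa$ can be inverted, $e(m):=n_\fa^{-1}\,\ea(m)$ is independent of $\fa$. In particular $e(m)$ is defined for $P=E(\vartheta)$ with $\vartheta\kappa\neq1$.

\begin{theorem}[{\cite[15.9]{Ka}}]\label{ellrec}
Let $\varphi$ be a Hecke character of weight $l\ge2$ such that $\theta_\varphi$ factors through $\cG$. Let $\chi$ be a character of $\cG$ of finite order and $\gamma\in W_B(\varphi)$. Then $\exp^*e(\gamma\otimes\chi)$ lies in $S(\varphi)\otimes\bar\Q$, and its period is $L_\Sigma(\bar\varphi,\chi,l-1)\,\gamma$.
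\end{theorem}

The following is the main conjecture, in the form given by \cite[Theorem 5.2, Corollary 5.3]{JK} and the compatibility with twists \cite[Lemma 6.1]{JK}. It holds for all $p$.

\begin{theorem}[Rubin, Johnson-Leung--Kings]\label{mc}
Let $\cO w$ be a free module on which $\cG$ acts by a continuous character $\vartheta$, let $\Lambda=\cO[[\Gamma]]$, and put
$$
C=R\Gamma(\cO_K[1/\Sigma],\cO w\otimes\Lambda(1)).
$$
Over the field of fractions of $\Lambda$ the cohomology of $C$ is a line in degree one, and $e(w\otimes1)$ is a $\Lambda$-basis of the lattice $\Det^{-1}_\Lambda C$ in this line.
\end{theorem}

\begin{corollary}\label{descent}
Suppose that $\vartheta\kappa\neq1$ and $e(w)\neq0$, and put $T=\cO w(1)$. Then $H^1(\cO_K[1/\Sigma],T)$ has rank one, $H^2(\cO_K[1/\Sigma],T)$ is finite, and $e(w)$ is a basis of $\Det^{-1}_\cO R\Gamma(\cO_K[1/\Sigma],T)$.
\end{corollary}

\begin{proof}
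Let $\fq\subset\Lambda$ be the augmentation ideal, so that $C\otimes^{\mathbb L}\Lambda/\fq=R\Gamma(\cO_K[1/\Sigma],T)$. By the Euler characteristic formula, the cohomology of $T\otimes E$ has dimension $b+1$ in degree one and $b$ in degree two, for some $b\geq 0$, and it vanishes in the other degrees. Hence $C_\fq$ is represented by a map $\Lambda_\fq^{b+1}\to\Lambda_\fq^b$ whose matrix has entries in $\fq\Lambda_\fq$.

By theorem \ref{mc}, $e(w\otimes1)$ is a unit times the vector of signed maximal minors of this matrix. Its reduction modulo $\fq$ is $e(w)\ne0$, so $b=0$. Thus $C_\fq$ is a free module of rank one in degree one, and the last assertion follows because $\Det$ commutes with base change.
\end{proof}

\subsection{The elements of Beilinson and Kato}

For $n\geq1$ let $Y_n$ be the modular curve $Y(Np^n)$, regarded as a scheme over $\Q$. Put
$$
H=\varprojlim_nH^1(Y_n\otimes_\Q\bar\Q,\Z_p),
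$$
the limit being taken along the trace maps. The paths from $0$ to $\infty$ define an element $\delta\in H$ (\cite[4.7]{Ka}). Fix integers $c,d>1$ prime to $6p$ with $c\equiv d\equiv1\bmod N$. Write $\langle a,b\rangle$ for the pull-back by the diagonal matrix with entries $a,b$, and put
$$
\delta'=(1+\iota)(c^2-c\langle c,1\rangle)(d^2-d\langle1,d\rangle)\,\delta .
$$
Kato's classes $z_n={}_{c,d}z^{(p)}_{Np^n,Np^n}(2,1,1)$ of \cite[8.4]{Ka} are trace compatible and define
$$
z\in H^1(\Z[1/\Sigma],H(1)).
$$

\begin{theorem}[{\cite[4.6, 9.5]{Ka}}]\label{bkrec}
The element $\omega_n=\exp^*(z_n)$ is a modular form of weight two on $Y_n$, rational over $\Q$. In $H^1(Y_n(\C),\C)$ one has
$$
(1+\iota)\per(\omega_n)=Z_n(1)\,\delta'.
$$
\end{theorem}

Here $Z_n(s)$ is the zeta function of \cite[4.5]{Ka}, whose coefficients are Hecke operators outside $\Sigma$. If $g$ is a newform of weight two, then $Z_n(s)$ acts by $L_\Sigma(g^*,s)$ on the Hecke component whose $\lambda$-adic realization is $V(g)$-isotypic.

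Now let $V=V(f)$. We regard $V\otimes\Lambda_\infty$ as the limit of the modules induced from the fields $\Q(\mu_{p^n})$, and write $\sigma_a$ for the operator on it defined by the automorphism $\zeta\mapsto\zeta^a$ of these fields. For $\gamma\in V$ let
$$
\bz_\gamma\in H^1(\Z[1/\Sigma],V\otimes\Lambda_\infty(1))
$$
be Kato's element $\bz_\gamma^{(p)}$, twisted by the basis of $\Z_p(1)$ and then multiplied by $\prod_{\ell\mid N,\ \ell\neq p}(1-\bar a_\ell\ell^{1-k}\sigma_\ell^{-1})$. It is $E$-linear in $\gamma$. For a continuous character $\eta$ of $G_\infty$, let $z_\gamma(\eta)$ be its image in the cohomology of $V(\eta)(1)$.

\begin{theorem}[{\cite[12.5(1)]{Ka}}]\label{zetamorphism}
One has $z_{\iota\gamma}(\eta)=\eta(\iota)z_\gamma(\eta)$. Let $\gamma\in V_B(f)$ and $\eta=\chi\eta_r$, with $\chi$ of finite order and $1\le r\le k-1$. Then $\exp^*z_\gamma(\eta)$ lies in $S(f)\otimes\bar\Q$, and for $\pm=\eta(\iota)$
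$$
\per(\exp^*z_\gamma(\eta))^\pm=(2\pi i)^{k-1-r}L_\Sigma(f^*,\chi,r)\,\gamma^\pm .
$$
\end{theorem}

\subsection{The moment maps}\label{moments}

Let $1\le j\le k-1$ and $\alpha\in\SL_2(\Z)$. On $Y_m$ we have the universal basis $e_1,e_2$ of the $p^m$-torsion and its Weil pairing $\zeta$. Take the cup product with
$$
(e_1\otimes\zeta^{-1})^{j-1}(e_2\otimes\zeta^{-1})^{k-1-j},
$$
apply $\alpha^*$, take the trace to $Y_1(N)\otimes\Q(\mu_{p^n})$ and project to the quotient belonging to $f$. In the limit over $m$ and $n$ we get a continuous $G_\Q$-equivariant map
$$
q=q_{j,\alpha}:H\to V\otimes\Lambda_\infty
$$
with bounded image. Let $\gamma=\delta(f,j,\alpha)\in V_B(f)$ be the modular symbol of \cite[5.5, 6.3]{Ka}. By \cite[13.6]{Ka} these symbols span $V_B(f)$. The element
$$
\mu=(c^2-c^{k-j}\sigma_c)(d^2-d^{j}\sigma_d)
$$
is not a zero divisor in $\Lambda_\infty$.

\begin{lemma}\label{momentlemma}
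One has $q(z)=\mu\,\bz_\gamma$ and $q(\delta')=u\mu\,(1+\iota)(\gamma\otimes1)$, with $u\in\{\pm1,\pm\sigma_{-1}\}$.
\end{lemma}

\begin{proof}
By the definitions in \cite[8.4, 8.9]{Ka}, $q(z)$ is the system of the classes ${}_{c,d}z^{(p)}_{p^n}(f,k-1,j,\alpha,\Sigma)$. So the first formula is \cite[13.10]{Ka}, twisted by $\Z_p(1)$.

The operator $\langle c,1\rangle$ fixes $e_1\otimes\zeta^{-1}$ and multiplies $e_2\otimes\zeta^{-1}$ by $c^{-1}$. As $c\equiv1\bmod N$, it induces $\sigma_c$ on $Y_1(N)\otimes\Q(\mu_{p^n})$. The case of $\langle1,d\rangle$ is symmetric, and we find
$$
q\circ\langle c,1\rangle=c^{k-1-j}\sigma_c\,q,\qquad q\circ\langle1,d\rangle=d^{j-1}\sigma_d\,q .
$$
Along the path $\delta$, the sections $e_1,e_2$ are the reductions of the homology basis which defines $\gamma$. Hence $q(\delta)=u(\gamma\otimes1)$, where $u$ accounts for the sign conventions in Poincar\'e duality and the Weil pairing. The second formula follows.
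\end{proof}

\section{Completed homology}

\subsection{Functionals}

The group $G=\GL_2(\Q_p)$ acts on $H$, and so does the Hecke algebra $\cH$ of $\GL_2(\mathbb A_f^p)$ at our tame level. Both actions commute with $G_\Q$. The module $H$ is finitely generated over $\Z_p[[\GL_2(\Z_p)]]$. Up to a Tate twist it is dual to the compactly supported completed cohomology $\widetilde H^1_c$ of \cite{Em1}.

\begin{definition}
Let $\vartheta:\cG\to E^*$ be a continuous character. A \emph{functional of type} $\vartheta$ is a continuous $G_K$-equivariant map $h:H\to E(\vartheta)$. These maps form an admissible Banach representation $\Pi_\vartheta$ of $G$ with an action of $\cH$. We write $\Pi_\vartheta^\alg$ for its locally algebraic vectors.
\end{definition}

By Frobenius reciprocity $\Pi_\vartheta$ is also the space of continuous $G_\Q$-equivariant maps $H\to\Ind_K^\Q\vartheta$.

We identify the profinite set of geometric components of the tower $(Y_n)$ with $\cZ$. Then the ring $C(\cZ,\Z_p)$ of continuous functions acts on $H$. For a continuous character $\eta$ of $\cZ$, the \emph{twist} $h_\eta(x)=h(\eta\cdot x)$ defines an isomorphism $\Pi_\vartheta\simeq\Pi_{\vartheta\eta}$. It changes the action of $G$ by a character of the determinant. It preserves the locally algebraic vectors if $\eta$ is a power of $\kappa$ times a character of finite order.

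The specialization of $\pr_W\circ q_{j,\alpha}$ at a character $\chi$ of finite order lies in $\Pi_{\theta\chi}^\alg$. Indeed, a sufficiently small open subgroup of $G$ acts on it only through the monomial in $e_1,e_2$.

\begin{proposition}\label{algebraic}
Let $\varphi$ be a Hecke character of weight at least two such that $\theta_\varphi$ factors through $\cG$. Then $\Pi^\alg_{\theta_\varphi}$ is zero or a simple module over $E[G]\otimes\cH$. It is non-zero if $\theta_\varphi/\theta$ is unramified outside $p$. If $\varphi$ has weight two, it consists of the functionals which factor through the cohomology of some $Y_n$.
\end{proposition}

\begin{proof}
As $\widetilde H_c^0=0$, the spectral sequence of \cite[2.2.18]{Em1} identifies the locally algebraic vectors of $\widetilde H^1_c$ with the classical cohomology groups, each tensored with the dual of its coefficient representation. By the Eichler--Shimura isomorphism and multiplicity one, the irreducible representation $\Ind\theta_\varphi$ singles out one cuspidal automorphic representation $\pi$ and one irreducible algebraic representation $F$. So $\Pi^\alg_{\theta_\varphi}$ is the tensor product of $\pi_p\otimes F$ with the invariants of $\pi^p$ under the tame level. Both factors are absolutely simple, unless the second is zero. In weight two $F$ is trivial. Finally, if $\theta_\varphi/\theta$ is unramified outside $p$, then $f_\varphi$ and $f$ have the same level away from $p$.
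\end{proof}

\subsection{Split primes}\label{splitsetup}

Suppose that $p=\fp\bar\fp$ in $K$, where $\fp$ is induced by $\lambda$, and that $\psi$ is unramified at $\bar\fp$. Let $\Gamma_\fp$ be the Galois group of the $\Z_p$-extension unramified outside $\fp$, and put $\I=\cO[[\Gamma_\fp]]$. Call a character $\nu$ of $\Gamma_\fp$ \emph{arithmetic of weight} $l\geq 2$ if $\theta\nu=\theta_\varphi$ for some $\varphi$ of weight $l$. There are infinitely many of each weight. The forms $f_\varphi$, with the Euler factor at $\fp$ removed, are the specializations of a Hida family over $\I$.

\begin{theorem}[Hida]\label{hida}
There are a finitely generated $\I$-module $\bT$ with $G_\Q$-action and a continuous equivariant map $H\to\bT$ whose image generates $\bT$, with the following property. For every arithmetic $\nu$, the fibre $\bT\otimes_{\I,\nu}\bar\Q_p$ is isomorphic to $V(f_\varphi)^\vee(-1)\otimes\bar\Q_p$, and the linear forms on it pull back to locally algebraic forms on $H$.
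\end{theorem}

The module $\bT$ is the quotient, belonging to the Hida family, of the ordinary part of the cohomology of the $\Gamma_1(p^n)$-tower. The assertion is the control theorem of \cite{Hi1}, \cite{Hi2}; for $p=2$ see also \cite{GK}. The specialization maps are moment maps as in \ref{moments} (compare \cite[\S7]{KLZ}).

\subsection{Non-split primes}

Suppose that $p$ does not split in $K$, and let $\varphi$ be as in proposition \ref{algebraic}. The restriction of $\Ind\theta_\varphi$ to $G_{\Q_p}$ is induced from a character and has two distinct Hodge--Tate weights. It is therefore absolutely irreducible.

\begin{theorem}[{\cite{Em2}, \cite[\S6.3]{Pa}, \cite[\S7]{PT}}]\label{localglobal}
The representation $\Pi_{\theta_\varphi}$ is a finite direct sum of copies of the absolutely irreducible Banach representation attached to $(\Ind\theta_\varphi)|_{G_{\Q_p}}$ by the $p$-adic local Langlands correspondence.
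\end{theorem}

The removal of all conditions on the residual representation is due to Pan and to Pa\v{s}k\=unas and Tung. They work with $\widetilde H^1$. Galois acts through an abelian quotient on the kernel of $\widetilde H^1_c\to\widetilde H^1$, so our space is a closed subrepresentation of theirs, and the statement passes to it. By twisting, it also holds for $\theta_\varphi\eta$, with $\eta$ any continuous character of $\cZ$.

We also need a result on families. Fix a central character and a block $\mathfrak B$ of the category of locally finite smooth $\cO$-torsion representations of $G$. Let $\mathfrak C_{\mathfrak B}$ be the Pontryagin dual category, and $R^{\mathrm{ps}}$ the corresponding pseudo-deformation ring of $G_{\Q_p}$ with fixed determinant. The ring $R^{\mathrm{ps}}$ maps to the centre of $\mathfrak C_{\mathfrak B}$. On the Banach representation attached to an irreducible Galois representation it acts through the point given by that representation.

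\begin{theorem}[{\cite[Theorem 7.1]{PT}}]\label{fibres}
Let $A$ be a complete local noetherian $R^{\mathrm{ps}}$-algebra with the same residue field as $\cO$. Let $P$ be an $\cO$-torsion free object of $\mathfrak C_{\mathfrak B}$ with a continuous faithful action of $A$ commuting with $G$. Assume that $P$ is finitely generated over $A[[\GL_2(\Z_p)]]$ and that the two actions of $R^{\mathrm{ps}}$ on $P$ agree. Then for every $\cO$-algebra map $x:A\to\cO$ there is a non-zero continuous $\cO$-linear map $P\to E$ which vanishes on $(\ker x)P$.
\end{theorem}

\section{Statement of the two theorems}

\subsection{The comparison of zeta elements}

For $w\in W\subset V(f)$, the classes $z_w(\eta)$ and $e(w\otimes\eta)$ lie in the same cohomology group. Both are linear in $w$, so they can be compared without any choice.

\begin{theorem}[Comparison theorem]\label{comparison}
Let $p$ be any prime number.
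\begin{itemize}
\item[1)] For all $w\in W\subset V(f)$ and all continuous characters $\eta$ of $G_\infty$,
$$
z_w(\eta)=\pm\, e(w\otimes\eta),
$$
with a sign which depends on $\eta$ only through $\eta(\iota)$.
\item[2)] On each eigenspace of $\iota$, the isomorphisms $\beta_B\otimes E$ and $\beta_\lambda$ of proposition \ref{twoisos} agree up to sign.
\end{itemize}
\end{theorem}

The proof is given in section \ref{proofcomparison}.

\subsection{The Tamagawa number formula}

\begin{theorem}\label{main}
Let $f=f_\psi$ be a newform of weight $k\ge2$ with complex multiplication. Let $1\le r\le k-1$ with $2r\neq k-1$ and $L(f^*,r)\neq0$. Then conjecture \ref{tnc} holds for $M(f)$ and for $M(\psi)$ at every finite place $\lambda$ of $L$.
\end{theorem}

The proof is given in section \ref{proofmain}.

\begin{remark}
The hypothesis $L(f^*,r)\ne0$ is automatic unless $2r=k$. The proof uses only \eqref{nonzero}, so it also covers $2r=k-1$ when no Euler factor at $\Sigma$ vanishes.
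\end{remark}

\begin{corollary}\label{sym}
Let $B/\Q$ be an elliptic curve with complex multiplication. Let $n\geq1$, and let $m\ge(n+1)/2$ be a critical integer for $\Sym^nh^1(B)$ at which the $L$-function does not vanish. Then the Tamagawa number formula for $\Sym^nh^1(B)(m)$ holds at all primes.
\end{corollary}

\begin{proof}
Extend the coefficients to the CM field, and let $\varphi$ be the Hecke character of $B$. The motive becomes the sum of the $M(\varphi^{n-2i})(m-i)$ for $0\le i<n/2$ and, if $n$ is even, a Tate twist of a Dirichlet motive. Every summand is critical with non-zero $L$-value. Theorem \ref{main} applies to the first summands, since $2(m-i)>n-2i$. For Dirichlet motives the conjecture is proved in \cite{HK}, \cite{BG} and \cite{Fl}.
\end{proof}

\section{Proof of the comparison theorem}\label{proofcomparison}

\subsection{The relation in weight two}

\begin{definition}
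A \emph{CM functional of weight two} is an element of $\Pi^\alg_{\theta_\varphi}$, where $\varphi$ has weight two and $\theta_\varphi$ factors through $\cG$. Any coefficient field is allowed. Let $J\subset H$ be the intersection of the kernels of all these functionals.
\end{definition}

The set of these functionals is stable under $G$, under $\cH$ and under twists of finite order. The characters of finite order span the locally constant functions on $\cZ$, and $J$ is closed. Hence $J$ is stable under $G$, $\cH$ and $C(\cZ,\Z_p)$. In particular, if a functional vanishes on $J$, then so do all its twists. The group $G_K$ acts on $H/J$ through $\cG$.

\begin{lemma}\label{weighttwo}
Let $h$ be a CM functional of weight two and type $\theta_\varphi$, and assume that $L(\bar\varphi,1)\neq0$. Then $h(z)=e(h(\delta'))$.
\end{lemma}

\begin{proof}
There is an abelian variety $B/K$, with complex multiplication by the coefficient field $L'$ of $\varphi$, such that $W_B(\varphi)=H^1(B(\C),\Q)$ and $S(\varphi)=H^0(B,\Omega^1)$. The functional $h$ factors through the cohomology of some $Y_n$. By weights it factors through the Manin--Drinfeld projection onto the cohomology of the complete curve.

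By the theorem of Faltings \cite{Fa}, $h$ is a linear combination of maps induced by $K$-homomorphisms from $B$ to the Jacobian of this curve. The assertion is linear in $h$, so we may assume that $h$ is such a map. It is then defined on all realizations and is compatible with the comparison isomorphisms.

Apply $h$ to the formula of theorem \ref{bkrec} and project to $W_B(\varphi)\otimes_{L'}\C$. This line has Hodge type $(1,0)$, while the cuspidal part of $\iota\per(\omega_n)$ has type $(0,1)$. We obtain
$$
\per(\exp^*h(z))=\per(h(\omega_n))=L_\Sigma(\bar\varphi,1)\,h(\delta').
$$
By theorem \ref{ellrec}, the classes $h(z)$ and $e(h(\delta'))$ therefore have the same image under $\exp^*$.

The Euler factors do not vanish at $1$, so $L_\Sigma(\bar\varphi,1)\ne0$. The same theorem then shows that $\exp^*e(\gamma)\ne0$ for $\gamma\ne0$. By corollary \ref{descent}, $H^1(\cO_K[1/\Sigma],W(\varphi)(1))$ is a line. Hence $\exp^*$ is injective on it, and the two classes are equal.
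\end{proof}

\begin{proposition}\label{relation}
In $\Hom(\cN,(H/J)(1))$ one has $\res(n_\fa z-\ea(\delta'))=0$ for all $\fa$.
\end{proposition}

\begin{proof}
Let $x\in H/J$ be a value of this homomorphism and let $h$ be a CM functional of weight two. We have to show that $h(x)=0$.

By the theorem of Rohrlich \cite{Ro} (see also \cite[13.5]{Ka}), lemma \ref{weighttwo} applies to $h_\chi$ for all but finitely many characters $\chi$ of $\cZ$ of finite order. For these we get $h(\chi\cdot x)=0$. Now $\phi\mapsto h(\phi\cdot x)$ is a bounded measure on $\cZ$, which is the product of $\Z_p$ and a finite group. By the Weierstrass preparation theorem this measure is zero. Taking $\phi=1$ gives $h(x)=0$.
\end{proof}

\subsection{Reduction to an approximation statement}

\begin{proposition}\label{approximation}
Every $h\in\Pi_\theta^\alg$ vanishes on $J$.
\end{proposition}

We first deduce the comparison theorem from this proposition.

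\begin{proof}[Proof of theorem \ref{comparison}]
1) Fix $\eta$, and choose $j,\alpha$ such that $\gamma=\delta(f,j,\alpha)$ has a non-zero component in the eigenspace $\iota=\eta(\iota)$. Consider
$$
Q=\pr_W\circ q_{j,\alpha}:H\to W\otimes\Lambda_\infty .
$$
Its specialization at a character of finite order is a twist of an element of $\Pi_\theta^\alg$, and so it vanishes on $J$. These specializations are jointly injective on $W\otimes\Lambda_\infty$. Hence $Q(J)=0$.

We can now apply $Q$ to the identity of proposition \ref{relation}. By lemma \ref{momentlemma} this gives
$$
\mu\cdot\res\Bigl(n_\fa\pr_W(\bz_\gamma)-u\cdot\ea\bigl(\pr_W(1+\iota)(\gamma\otimes1)\bigr)\Bigr)=0 .
$$
The homomorphism which is multiplied by $\mu$ takes values in a free $\Lambda_\infty[1/p]$-module, so we may cancel $\mu$. We then specialize at $\eta$. As $\theta\eta\kappa\ne1$, the map $\res$ becomes injective, and $n_\fa$ becomes invertible for a suitable $\fa$. Therefore
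$$
z_\gamma(\eta)=\pm\,e(w\otimes\eta),\qquad\text{where } w=\pr_W(\gamma+\eta(\iota)\,\iota\gamma).
$$
Write $\gamma=w_1+\iota w_2$ with $w_1,w_2\in W$. Then $w=w_1+\eta(\iota)w_2$, so $z_\gamma(\eta)=z_w(\eta)$ by theorem \ref{zetamorphism}. By the choice of $\gamma$ we have $w\ne0$, and 1) follows by linearity.

2) Fix a sign $\epsilon$. By \cite[13.5]{Ka} there is a character $\chi$ of $G_\infty$ of finite order with $\chi(\iota)=\epsilon$ and $L_\Sigma(f^*,\chi,k-1)\ne0$. Let $0\ne\gamma\in W_B(\psi)$. Then
$$
\exp^*z_{\beta_B\gamma}(\chi)=s(\exp^*e(\gamma\otimes\chi))=\exp^*e(\beta_\lambda\gamma\otimes\chi)=\pm\exp^*z_{\beta_\lambda\gamma}(\chi).
$$
The first equality follows from theorems \ref{ellrec} and \ref{zetamorphism} and the definition of $\beta_B$. The second comes from the definition of $\beta_\lambda$ and the functoriality of $e$, and the third from 1).

By theorem \ref{zetamorphism}, the linear map $v\mapsto\exp^*z_v(\chi)$ is non-zero and depends only on $v^\epsilon$. Hence $\beta_B(\gamma^\epsilon)=\pm\beta_\lambda(\gamma^\epsilon)$. As $\gamma^\epsilon$ spans the eigenspace, this proves 2).
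\end{proof}

It remains to prove proposition \ref{approximation}. The functionals which vanish on $J$ form a closed subspace of $\Pi_\theta$, stable under $G$ and $\cH$. By proposition \ref{algebraic} it suffices to find \emph{one} non-zero element of $\Pi^\alg_\theta$ in this subspace.

\subsection{Proof for split primes}

Twisting preserves the functionals which vanish on $J$. We may therefore twist $\psi$ by a Dirichlet character of $p$-power conductor and assume that it is unramified at $\bar\fp$. This does not change the tower $(Y_n)$. We use the notation of \ref{splitsetup}.

Let $[\,\cdot\,]:G_K\to\I^*$ be the tautological character. The determinant $D$ of $\Ind_K^\Q(\theta[\,\cdot\,])$ is an $\I$-valued character of $\cZ$. Put
$$
\Theta=\theta[\,\cdot\,]\,(\kappa D)^{-1}.
$$
For arithmetic $\nu$ we have $V(f_\varphi)^\vee(-1)\simeq\Ind_K^\Q(\nu\circ\Theta)$.

Let $P$ be the largest quotient of $\bT$ on which $G_K$ acts by $\Theta$. By theorem \ref{hida} it is finitely generated over $\I$, and its fibres at all arithmetic $\nu$ are non-zero. So it is not a torsion module, and there is a non-zero linear map $P\to\I$. The augmentation ideal of $\I$ is principal. After dividing the map by a power of a generator, we may assume that it is non-zero modulo this ideal. Let $Q:H\to\I$ be its composite with $H\to\bT\to P$.

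For arithmetic $\nu$, the functional $\nu\circ Q$ is locally algebraic of type $\nu\circ\Theta$. It is therefore a twist of an element of $\Pi^\alg_{\theta\nu}$. If $\nu$ has weight two, it vanishes on $J$. There are infinitely many such $\nu$, so $Q(J)=0$.

At $\nu=1$ we obtain a twist of an element of $\Pi_\theta^\alg$. This element vanishes on $J$, and it is non-zero because the image of $H$ generates $\bT$. This proves proposition \ref{approximation} for split $p$.

\subsection{Proof for non-split primes}

Choose any Hecke character $\varphi_1$ of weight two. Write $\theta_{\varphi_1}$ as the product of a character of finite order and a character $\rho$ of $\Gamma$. Then $\theta\rho^{2-k}$ belongs to a Hecke character of weight two.

The map $\Gamma\to\Gamma^+\times\Gamma^-$ is injective with finite cokernel. After enlarging $E$ we can therefore write $\rho^{2-k}=\nu_0\eta_0^{-1}$, where $\nu_0$ is a character of $\Gamma^-$ and $\eta_0$ is the restriction of a character of $G_\infty$. Let $\mathcal Y$ be the infinite set of characters $\nu$ of $\Gamma^-$ for which $\nu/\nu_0$ has finite order. For $\nu\in\mathcal Y$ we have
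$$
\theta\nu=\theta_\varphi\,\eta_0,
$$
where $\varphi$ has weight two and $\theta_\varphi/\theta$ is a character of $\Gamma$.

\begin{lemma}\label{density}
For $\nu\in\mathcal Y$ the space $\Pi_{\theta\nu}$ is non-zero, and all its elements vanish on $J$.
\end{lemma}

\begin{proof}
By twisting it suffices to treat $\Pi_{\theta_\varphi}$. This space has non-zero locally algebraic vectors by proposition \ref{algebraic}. By theorem \ref{localglobal} it is a finite sum of copies of one irreducible representation, so these vectors are dense. They vanish on $J$ by the definition of $J$.
\end{proof}

Let $P$ be the quotient of $H\otimes\cO$ by the intersection of the kernels of all $h\in\Pi_{\theta\nu}$, for all $\nu\in\mathcal Y$. By lemma \ref{density} it is a quotient of $(H/J)\otimes\cO$. Put $A=\cO[[\Gamma^-]]$. We check the hypotheses of theorem \ref{fibres}.

The module $P$ is $\cO$-torsion free, carries an action of $G$, and is finitely generated over $\cO[[\GL_2(\Z_p)]]$. The action of $G_K$ on $P$, twisted by $\theta^{-1}$, factors through $\Gamma^-$. This makes $P$ an $A$-module, and the action commutes with $G$. An element of $A$ which kills $P$ vanishes at every $\nu\in\mathcal Y$, by lemma \ref{density}. So the action is faithful.

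Let $[\,\cdot\,]:G_K\to A^*$ be the tautological character. The representations $\Ind(\theta\nu)$ are the specializations of $\Ind(\theta[\,\cdot\,])$. They have the same determinant, because $\nu$ is anticyclotomic, and the same semisimplified reduction. By theorem \ref{localglobal}, the $\Pi_{\theta\nu}$ thus have a common central character and lie in a common block $\mathfrak B$. Their elements separate the points of $P$, so $P$ belongs to $\mathfrak C_{\mathfrak B}$.

The restriction of $\Ind(\theta[\,\cdot\,])$ to $G_{\Q_p}$, normalized as in theorem \ref{localglobal}, makes $A$ an $R^{\mathrm{ps}}$-algebra. By that theorem the two actions of $R^{\mathrm{ps}}$ agree on each $\Pi_{\theta\nu}$. Hence they agree on $P$.

We now apply theorem \ref{fibres} to the augmentation $A\to\cO$. It gives a non-zero functional of type $\theta$ which factors through $P$, and so vanishes on $J$. The closed subrepresentation of $\Pi_\theta$ formed by the functionals vanishing on $J$ is therefore non-zero.

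By theorem \ref{localglobal}, $\Pi_\theta$ is a sum of copies of one irreducible representation, and our subrepresentation contains such a copy. That copy has non-zero locally algebraic vectors, since $\Pi_\theta^\alg\ne0$. This proves proposition \ref{approximation} for non-split $p$, and with it the comparison theorem.

\section{Proof of the Tamagawa number formula}\label{proofmain}

The prime $p$ and the embedding $\bar\Q\to\bar\Q_p$ were arbitrary, so it suffices to treat the place $\lambda$. The hypotheses of theorem \ref{main} imply \eqref{nonzero}.

\subsection{The motive $M(f)$}

Let $w$ be a basis of $W\subset V(f)$ and put $T=\cO w(\eta_r)(1)$. By theorem \ref{zetamorphism} and \eqref{omega} we have $\exp^*z_\gamma(\eta_r)=\omega_\gamma$ for all $\gamma\in V_B(f)$, hence by linearity for all $\gamma\in V(f)$. In particular
$$
\exp^*z_w(\eta_r)=\omega_w\neq0 .
$$
By the comparison theorem, $z_w(\eta_r)=\pm e(w\otimes\eta_r)$. So $e(w\otimes\eta_r)\ne0$, and corollary \ref{descent} applies to $T$. It shows that the hypotheses of lemma \ref{reformulation} hold with $y=z_w(\eta_r)$. This proves conjecture \ref{tnc} for $M(f)$.

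\subsection{The motive $M(\psi)$}

Let $w$ be a basis of $W(\psi)$. The definition of $\beta_B$ gives $s(\omega_w)=\omega_{\beta_Bw}$. The element $\omega_\gamma$ depends only on one $\iota$-eigencomponent of $\gamma$. So part 2) of the comparison theorem gives $\omega_{\beta_Bw}=\pm\omega_{\beta_\lambda w}$. Together with the case of $M(f)$ we get
$$
s(\omega_w)=\pm\exp^*e(\beta_\lambda w\otimes\eta_r)=\pm\, s(\exp^*e(w\otimes\eta_r)).
$$
Corollary \ref{descent} and lemma \ref{reformulation} now apply with $y=\pm e(w\otimes\eta_r)$. This completes the proof of theorem \ref{main}.

\end{document}
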